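\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rg}[1]{\langle #1\rangle}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Optimal replacement of ILP subsystems:\\ Treewidth and Total Unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer linear program (ILP) can be preprocessed by replacing simple subsystems that share few variables with the rest of the instance. For domain size~$d$, Jansen and Kratsch replace $k$ subsystems of treewidth less than~$r$, each with $r$ boundary variables, using $\Oh(kd^r)$ variables, constraints, and nonzero coefficients.

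We show that for every fixed $r\geq3$ the optimal number of nonzero coefficients is $\Theta(k\log d+kd^r/\log(kd))$, for all $k$ and~$d$. Alternatively, $\Oh(k\sqrt{d^r/\log d})$ variables and constraints suffice. This dependence on $d$ is optimal, and unless \containment{} no kernelization can lower the exponent~$r/2$. The replacements are computed deterministically and keep the domain size and coefficient bound of the earlier theorem. For totally unimodular subsystems we obtain the same upper bounds with $d^{r(r-1)/(r+1)}$ in place of $d^r$, again with optimal dependence on~$d$. We also answer a question of Jansen and Kratsch: for such subsystems, two boundary variables of large domain already obstruct polynomial kernelization.
\end{abstract}

\section{Introduction}

Kernelization asks how far an instance of a hard problem can be shrunk in polynomial time without changing its answer. Integer linear programs are an important test case, because solvers depend on preprocessing while worst-case instances resist it.

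\begin{quote}
\textsc{Integer Linear Program Feasibility} -- \textsc{ilpf}\\
\textbf{Input:} A system $Ax\leq b$ with integer entries.\\
\textbf{Question:} Does the system have an integer solution?
\end{quote}

Jansen and Kratsch~\cite{JK} identified structure that does permit data reduction. Suppose that all variables range over $\{0,\ldots,d-1\}$, and that the instance consists of a shared part with at most $k$ variables and of at most $k$ tractable subsystems. Each subsystem meets the shared part in at most $r$ \emph{boundary variables}, where $r$ is constant. Then the subsystems can be exchanged for a system that imposes the same restrictions on the shared part and whose size depends only on $k$ and~$d$. We study how small this \emph{replacement} can be.

\paragraph{Treewidth and ILPs.}
The main reduction theorem of~\cite[Theorem~4]{JK} concerns \emph{protrusions}, that is, subsystems of treewidth less than~$r$. It spends one gadget on each infeasible boundary assignment, and produces a replacement of domain size $d$ with entries in $\{-d,\ldots,d\}$. Under the same restrictions we obtain the following bounds for $r\geq3$. Each line refers to its own replacement.

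\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
number of & \cite{JK} & Theorem~\ref{thm:main} & optimal for\\\hline
nonzero coefficients & $\Oh(kd^r)$ & $\Oh(k\log d+kd^r/\log(kd))$ & all $k$ and $d$\\
variables and constraints & $\Oh(kd^r)$ & $\Oh(k\sqrt{d^r/\log d})$ & every fixed $k$\\
variables & $\Oh(kd^r)$ & $\Oh(k\log d)$ & all $k$ and $d$
\end{tabular}
\end{center}

The upper bound in the last line was anticipated in~\cite[Section~6]{JK}. The first line cannot be reached by treating protrusions one at a time. Even if their boundaries are disjoint, the optimal cost per protrusion falls from $d^r/\log d$ to $\log d$ as $k$ grows. For a single protrusion we determine the whole trade-off between variables, constraints, and coefficient length. For $r=2$ all these results hold with $d$ in place of~$d^r$.

The lower bounds in the table are unconditional (Theorem~\ref{thm:lower}). They use subsystems of treewidth at most $r-1$, whereas the counting argument in~\cite[Proposition~3]{JK} uses treewidth~$3r$. Moreover, unless \containment, the exponents of $d$ cannot be lowered even by algorithms that preserve only the yes/no answer (Theorem~\ref{thm:compression}).

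\paragraph{Total unimodularity.}
A subsystem whose non-boundary columns are totally unimodular (TU) is replaced in~\cite[Lemma~2]{JK} by $\Oh(d^r)$ variables and constraints. Let $H=d^{r(r-1)/(r+1)}$. It is also observed in~\cite{JK} that the feasible boundary assignments can be written down with $\Oh(H\log d)$ bits, and that $\Omega(H)$ bits are needed. We prove the three upper bounds above with $H$ in place of $d^r$ (Theorem~\ref{thm:tu}). In particular, a single subsystem has a replacement with $\Oh(\sqrt{H/\log d})$ variables and constraints, whose entire matrix takes $\Oh(H)$ bits; this is optimal. Jansen and Kratsch asked whether two large-domain variables in a boundary of constant size allow a kernelization lower bound in the TU case. They do (Theorem~\ref{thm:two}).

\paragraph{Related work.}
The gadget used in~\cite{JK} is due to Kratsch~\cite{Kratsch}. Later kernels for ILPs reduce the size of coefficients~\cite{EKMR,JKW}. W{\l}odarczyk~\cite{Wlodarczyk} obtains ILPs with few constraints from data structures that verify witnesses quickly. We share this viewpoint, but must also count variables and cannot afford polynomial overhead. Formulations with logarithmically many binary variables are well known~\cite{VN}, as are counting lower bounds for formulations~\cite{Rothvoss}.

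Our constructions adapt three ideas from circuit complexity. Arranging a table as a square matrix underlies the bounds on the number of multiplications in~\cite{PS,BPP}. Sharing short blocks of a table goes back to Lupanov~\cite{Lupanov}. Checking memory accesses with nondeterministic routing networks is standard in proof systems, see~\cite{BCGT}. The geometric tools are credited where they are used.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tw} treats protrusions. Sections~\ref{sec:tu} and~\ref{sec:tulower} give upper and lower bounds for TU subsystems, and Section~\ref{sec:discussion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and $\rg n=\{0,\ldots,n-1\}$. Logarithms are binary. Throughout, $d\geq2$, the integer $r\geq2$ is fixed, and implicit constants may depend on~$r$.

\paragraph{Systems.}
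All variables are integral. The \emph{entries} of a system are its coefficients and right-hand sides, and its \emph{size} is the number of nonzero coefficients. Every constraint has a nonzero coefficient. A system has \emph{domain size~$d$} if each variable is confined to a subset of $\rg d$ by constraints on that variable alone. These \emph{domain constraints} are counted, so there are at least as many constraints as variables. The system is \emph{$d$-bounded} if, in addition, its entries lie in $\{-d,\ldots,d\}$. A system \emph{expresses} a relation $R$ on some of its variables if $R$ is the projection of its solution set to these variables.

\paragraph{Decompositions and replacements.}
The \emph{Gaifman graph} $G$ of a system joins two variables if they occur in a common constraint. Consider a system of domain size $d$ and a partition $Y_0,Y_1,\ldots,Y_\ell$ of its variables with $\max(\ell,|Y_0|)\leq k$, such that $N_G(Y_i)\subseteq Y_0$ and $|N_G(Y_i)|\leq r$ for all $i\in[\ell]$. As in~\cite{JK}, this is a \emph{$(k,r)$-protrusion decomposition} if $G[Y_i\cup N_G(Y_i)]$ has treewidth at most $r-1$ for all $i\in[\ell]$. We call it a \emph{$(k,r)$-TU decomposition} if, for all $i\in[\ell]$, the columns of $Y_i$ form a TU matrix, meaning that all square subdeterminants lie in $\{-1,0,1\}$.

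The $i$th \emph{subsystem} consists of the constraints that involve $Y_i$ and the domain constraints of its \emph{boundary} $N_G(Y_i)$. The relation $R_i$ that it expresses on the boundary is its \emph{boundary relation}. The \emph{shared part} consists of the constraints that involve only~$Y_0$.

\begin{definition}
A \emph{replacement} for a decomposed instance is a system of domain size $d$, on $Y_0$ and new variables, that expresses the relation
$\{x\in\rg d^{Y_0} : x|_{N_G(Y_i)}\in R_i\text{ for all }i\in[\ell]\}$.
\end{definition}

The shared part together with a replacement has the same feasible assignments to $Y_0$ as the original instance. In particular, it is an equivalent instance of \textsc{ilpf}.

\paragraph{Lower bounds for kernelization.}
A \emph{compression} maps instances in polynomial time to equivalent instances of an arbitrary fixed language.

\begin{proposition}[\cite{FS,DvM}]\label{prop:or}
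Let $t$ be a polynomial. Suppose that a polynomial-time algorithm maps any $t(n)$ instances of \textsc{sat} of length at most $n$ to a string of $\Oh(t(n))$ bits, which lies in a fixed language if and only if one of the instances is satisfiable. Then \containment.
\end{proposition}

\paragraph{Networks.}
A \emph{network} is a directed acyclic graph with designated \emph{outputs}. Its \emph{inputs} are the nodes of in-degree zero.

\begin{proposition}\label{prop:networks}
The following networks can be constructed in polynomial time.
\begin{enumerate}[(i)]
\item \emph{Superconcentrators~\cite{GG}.} There are $g$ inputs, $h$ outputs, and $\Oh(g+h)$ edges. Any $j$ inputs and any $j$ outputs are joined, in some order, by $j$ vertex-disjoint paths.
\item \emph{Generalized connectors~\cite{Thompson}.} There are $L$ inputs, $L$ outputs, and $\Oh(L\log(2L))$ edges. For every map $\psi$ from outputs to inputs there are vertex-disjoint out-trees rooted at the inputs such that each output $v$ lies in the tree of~$\psi(v)$.
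\end{enumerate}
\end{proposition}

Arbitrary numbers of terminals are obtained from the cited constructions by deleting surplus terminals and all nodes that no remaining input reaches.

\section{ILPs of bounded treewidth}\label{sec:tw}

We store each boundary relation in a table and let the replacement read from that table. Section~\ref{sec:one} implements one lookup and Section~\ref{sec:many} implements many lookups jointly. Section~\ref{sec:reduction} derives the reduction theorem, and Section~\ref{sec:limits} proves the lower bounds.

\subsection{Arithmetic and table lookups}\label{sec:one}

A \emph{number} is a nonnegative integer of magnitude $d^{\Oh(1)}$, stored in $\Oh(1)$ variables that hold its base-$d$ digits. Constants are numbers whose digits are fixed by equations. Signed integers are stored as differences of numbers.

\begin{lemma}\label{lem:arith}
The following conditions on numbers are expressed by $d$-bounded systems.
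\begin{enumerate}[(i)]
\item With size $\Oh(1)$: the conditions $x+y=z$ and $x\leq y$, and the \emph{guarded equality} ``$\beta=1$ implies $x=y$'' for a binary variable $\beta$.
\item With size $\Oh(\log d)$: that given binary variables are the bits of $x$; that $z$ counts the ones among the $y$ lowest bits of $x$; and any polynomial equation or inequality of constant degree in $\Oh(1)$ numbers, with integer coefficients of magnitude $d^{\Oh(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For addition use $x_j+y_j+\kappa_j=z_j+d\kappa_{j+1}$ with binary carries, the first and last of which are zero. Comparison is addition with a free summand. For a guarded equality use $\pm(x_j-y_j)\leq(d-1)(1-\beta)$ for each digit. Two guarded equalities give the product of a bit and a number.

Horner's rule builds $x$ from its bits $\beta_j$ by $\Oh(\log d)$ additions. Applied to the products $\beta_jy$, it builds $xy$. This handles polynomial conditions, once negative terms are moved to the other side. To count ones, take binary variables $\mu_0\geq\mu_1\geq\cdots$ and express $y=\sum_j\mu_j$ and $z=\sum_j\mu_j\beta_j$ by repeated addition.
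\end{proof}

A \emph{table with $W$ words} is a function $f\colon\rg W\to\rg d$, where always $W\leq d^{\Oh(1)}$. We put $f(p)=0$ for $p\geq W$. A \emph{lookup} in $f$ is the condition ``$p<W$ and $y=f(p)$'' on a number $p$ and a variable~$y$.

\begin{lemma}\label{lem:one}
Let $a,b,L\in[W]$ satisfy $abL\geq W$. A lookup in a table with $W$ words is expressed by a system of domain size $d$ with entries of absolute value at most $d^L$, which has $\Oh(a+L+\log d)$ variables, $\Oh(a+b+L+\log d)$ constraints, and size $\Oh(b(a+L+\log d))$. It can be computed in time~$d^{\Oh(1)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arith}, introduce numbers $j<b$, $c<a$, and $o<L$ with $p=(ja+c)L+o<W$. Add binary variables $z_0,\ldots,z_{a-1}$ with sum one, where $z_{c'}=1$ implies $c=c'$. Add variables for the bits of $j$ and for their complements. For each constant $j'\in\rg b$, the Hamming distance between the bits of $j$ and $j'$ is a sum $\delta_{j'}$ of $\Oh(\log d)$ of these variables.

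Let $F(j',c')=\sum_{i\in\rg L}d^if((j'a+c')L+i)$. Add variables $y_0,\ldots,y_{L-1}\in\rg d$ and the constraints
\[
\pm\Bigl(\sum_{c'\in\rg a}F(j',c')\,z_{c'}-\sum_{i\in\rg L}d^iy_i\Bigr)\leq d^L\delta_{j'}\qquad\text{for all }j'\in\rg b.
\]
Both sums lie in $\rg{d^L}$, so the constraints with $j'\neq j$ always hold. Those with $j'=j$ hold exactly when $y_i=f((ja+c)L+i)$ for all~$i$. Finally, add $L$ binary variables with sum one, the $i$th of which implies $o=i$ and $y=y_i$. The resulting system expresses the lookup, and the bounds can be read off from the construction.
\end{proof}

\subsection{Sharing lookups between tables}\label{sec:many}

When there are many tables, their short blocks repeat. We route all requests for equal blocks to a common place. The requests may concentrate on any one kind of block, so the parts of the system that answer them are not tied to a block in advance.

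\begin{lemma}\label{lem:many}
Let $f_1,\ldots,f_k$ be tables with $W$ words. The conjunction of $k$ lookups $y_i=f_i(p_i)$ is expressed by a $d$-bounded system of size
\[
\Oh\Bigl(k\log d+\frac{kW\log d}{\log(kd)}\Bigr),
\]
which can be computed in time polynomial in $k$ and $d$.
\end{lemma}

\begin{proof}
If $k<d^2$, apply Lemma~\ref{lem:one} to each lookup with $a=W$ and $b=L=1$. Otherwise let
\[
L=\min\Bigl\{W,\Bigl\lfloor\frac{\log k}{2\log d}\Bigr\rfloor\Bigr\}\geq1,
\qquad a=\lceil W/L\rceil=\Oh\Bigl(1+\frac{W\log d}{\log(kd)}\Bigr).
\]
A \emph{slot} is a pair $(i,c)\in[k]\times\rg a$. Its \emph{type} is the string $\tau\in\rg d^L$ with $\tau[o]=f_i(cL+o)$ for $o\in\rg L$. Let $n_\tau$ be the number of slots of type $\tau$, and let $K$ be the number of types that occur. Since $K\leq d^L\leq\sqrt k$ and $L\leq\log k$, we have $KL=\Oh(k)$.

A \emph{record} $(o,y)$ consists of a number and a variable. It is \emph{valid for} $\tau$ if $o<L$ and $y=\tau[o]$. A \emph{packet} consists of a \emph{header} in $\rg d^L$ and $L$ records, and is \emph{valid} if all its records are valid for its header. A record occupies $\Oh(1)$ variables and a packet occupies $\Oh(L)$.

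We let networks carry records or packets as follows. Each node gets variables for its content, and each edge gets a binary variable. Every non-input node chooses exactly one incoming edge, and guarded equalities make it copy the content of that edge's tail. The size per edge is $\Oh(1)$ for records and $\Oh(L)$ for packets. In every solution, each output equals some input. Conversely, the input contents can be sent along any vertex-disjoint paths or out-trees, since the remaining nodes can copy arbitrary in-neighbors in topological order.

\emph{Construction.} The system has four layers.
\begin{enumerate}
\item Create $Q=\lceil k/L\rceil+K$ packets called \emph{sources}. The header $h$ of a source is free. Its records are the outputs of a generalized connector with inputs $(o,h[o])$, $o\in\rg L$. Thus the possible contents of a source are exactly the valid packets.
\item For each occurring type $\tau$ create $\lceil n_\tau/L\rceil$ packets called \emph{depots}, with header fixed to~$\tau$. Add a superconcentrator carrying packets, with the sources as inputs and one output per depot. A binary variable makes each depot equal either to its output or to a fixed valid packet with header~$\tau$.
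\item For each occurring type $\tau$ add a superconcentrator carrying records. Its inputs are the records of the depots of $\tau$, and it has one output for each slot of type~$\tau$.
\item For each $i\in[k]$ add numbers $c_i,o_i$ with $p_i=c_iL+o_i<W$, and binary variables $z_{i,c}$, $c\in\rg a$, with sum one. Let $z_{i,c}=1$ imply that $c_i=c$ and that $(o_i,y_i)$ equals the record at slot $(i,c)$.
\end{enumerate}

\emph{Correctness.} In a solution all sources are valid, and hence so are all depots. Every slot therefore holds a record that is valid for its type, and the last layer gives $y_i=f_i(p_i)$.

Conversely, suppose that the lookups hold. Each $p_i$ selects one slot and prescribes a valid record for it. Let $k_\tau\leq n_\tau$ be the number of selected slots of type~$\tau$. Join them by disjoint paths to $k_\tau$ records of the first $\lceil k_\tau/L\rceil$ depots of~$\tau$. Put the prescribed records at the starts of these paths, and complete these depots to valid packets. In total $\sum_\tau\lceil k_\tau/L\rceil\leq Q$ depots are used. Join their outputs in the second layer to equally many sources by disjoint paths, and let each such source hold the packet needed at the end of its path. Unused depots take their fixed packets, and unused sources take arbitrary valid packets. This extends to a solution.

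\emph{Size.} We have $QL=\Oh(k)$ and $L\leq W\leq d^{\Oh(1)}$. Hence the first layer has size $\Oh(QL\log(2L))=\Oh(k\log d)$. There are at most $ka/L+K$ depots, so the second layer has size $\Oh(L(Q+ka/L+K))=\Oh(ka)$. The third has size $\Oh(\sum_\tau(n_\tau+L))=\Oh(ka)$, and the fourth has size $\Oh(k(a+\log d))$.
\end{proof}

\subsection{Protrusion reductions}\label{sec:reduction}

For the rest of Section~\ref{sec:tw} let
\[
H=d^r\ \text{ if }r\geq3,\qquad H=d\ \text{ if }r=2.
\]

\begin{definition}
A \emph{$W$-word description} of a relation consists of a table with $W$ words, a $d$-bounded system of size $\Oh(\log d)$, and $\Oh(1)$ lookups in the table, such that the system and the lookups together express the relation.
\end{definition}

By concatenation, a description may use $\Oh(1)$ tables whose items are tuples of $\Oh(1)$ numbers. The addresses are computed and range-checked by Lemma~\ref{lem:arith}.

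\begin{lemma}\label{lem:describe}
The boundary relation $R$ of a subsystem in a $(k,r)$-protrusion decomposition has an $\Oh(H/\log d)$-word description, computable from $R$ in time $d^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Any $R\subseteq\rg d^s$ with $s\leq r$ has a description with $\lceil d^s/w\rceil$ words, where $w=\lfloor\log d\rfloor$. Store the characteristic vector of $R$ with $w$ bits per word, write $\sum_id^{i-1}x_i=pw+o$ with $o<w$, and require bit $o$ of word $p$ to be one. That bit is a difference of two counts from Lemma~\ref{lem:arith}. This leaves only the case $r=s=2$.

In this case the subsystem has treewidth at most one, so each constraint has the form $\alpha u+\beta v\leq\gamma$. Among three solutions, at least two have $\alpha u$ at or above its median value, and at least two have $\beta v$ at or above its median value. One solution has both properties, so the coordinatewise median satisfies the constraint. Thus $R$ is closed under coordinatewise medians.

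It follows that $(x,y)\in R$ if and only if $x$ and $y$ lie in the respective projections of $R$ and all four closed axis-parallel quadrants at $(x,y)$ meet~$R$. For the nontrivial direction, take $(x,y'),(x',y)\in R$. One of the quadrants provides $(x'',y'')\in R$ such that $x$ lies between $x'$ and $x''$, and $y$ lies between $y'$ and~$y''$. The median of these three points is $(x,y)$.

The projections are covered by the first paragraph. By reflection it suffices to treat the quadrant that extends upward and to the right. It meets $R$ exactly when $y<g(x)$, for a nonincreasing function $g\colon\rg d\to\rg{d+1}$. The map $\pi(x)=x+d-g(x)$ is strictly increasing; let $\Pi\subseteq\rg{2d}$ be its image. Then $y<g(x)$ is equivalent to $\pi(x)<x+d-y$, which says that more than $x$ elements of $\Pi$ are smaller than $x+d-y$. As in succinct rank structures~\cite{Jacobson}, store the characteristic vector of $\Pi$ in blocks of $w$ bits, each with the number of ones preceding it. This takes $\Oh(d/\log d)$ words, and Lemma~\ref{lem:arith} recovers the required count from one block.
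\end{proof}

\begin{theorem}\label{thm:main}
Given an instance of \textsc{ilpf} of domain size $d$ with a $(k,r)$-protrusion decomposition, each of the following can be computed deterministically in time polynomial in the input size, $k$, and~$d$.
\begin{enumerate}[(a)]
\item A $d$-bounded replacement of size $\Oh(k\log d+kH/\log(kd))$.
\item A $d$-bounded replacement with $\Oh(k\sqrt{H/\log d})$ variables and constraints.
\item A replacement with $\Oh(kn)$ variables, $\Oh(km)$ constraints, and entries of absolute value at most $d^L$, for any given positive integers $n,m,L$ with
\[
\log d\leq n\leq m\qquad\text{and}\qquad nm\min\{L,n\}\geq H/\log d.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For constant treewidth, feasibility can be decided in time polynomial in the input size and~$d$~\cite[Theorem~3]{JK}. Testing all boundary assignments yields the relations $R_i$. By Lemma~\ref{lem:describe} they have descriptions with $W=\Oh(H/\log d)$ words. The systems in these descriptions and the domain constraints of $Y_0$ have total size $\Oh(k\log d)$. It remains to express $\Oh(k)$ lookups.

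For (a), use Lemma~\ref{lem:many}. For (c), apply Lemma~\ref{lem:one} to each lookup with $a=\min\{n,W\}$, with $L'=\min\{L,a\}$ in place of $L$, and with $b=\lceil W/(aL')\rceil=\Oh(m)$. Part (b) is the case $L=1$ and $n=m=\Theta(\sqrt{H/\log d})$ of~(c).
\end{proof}

Taking $L=1$ and $n=\lceil\log d\rceil$ in (c) gives $\Oh(k\log d)$ variables and $\Oh(kH/\log^2d)$ constraints. If large entries are allowed, $L=n=m$ gives $\Oh(k(H/\log d)^{1/3})$ variables and constraints.

\subsection{Limitations for replacing protrusions}\label{sec:limits}

Most of our lower bounds use only the following property, which we later establish for TU subsystems as well.

\begin{definition}\label{def:selector}
A class of subsystems has \emph{selectors of order $H$} if for all sufficiently large $d$ there are $s\leq r$ and $V\subseteq\rg d^s\setminus\{0\}$ with $|V|=\Omega(H)$, such that the following can be computed in time~$d^{\Oh(1)}$:
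\begin{enumerate}[(1)]
\item the set $V$, and a Boolean circuit of size $(\log d)^{\Oh(1)}$ that recognizes it;
\item given $X\subseteq V$, a subsystem in the class, of domain size $d$, whose boundary relation $F_X\subseteq\rg d^s$ satisfies $0\in F_X$ and $F_X\cap V=X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:realize}
Let $q=\lfloor(d-1)/2\rfloor\geq1$. Let $s=r$ if $r\geq3$, and $s=1$ if $r=2$. Every $R\subseteq\rg q^s$ is the boundary relation of a subsystem of domain size $d$ and treewidth at most $r-1$, computable in time $d^{\Oh(1)}$. Hence these subsystems have selectors of order~$H$.
\end{lemma}

\begin{proof}
To forbid $(u,v)=(a,b)$, take a new binary variable $\beta$ and require
\[
da+b+1-d^2(1-\beta)\ \leq\ du+v\ \leq\ da+b-1+d^2\beta .
\]
Repeating this enforces any binary relation on $u,v$. Omitting $u$ and $a$ forbids a single value of~$v$, and the Gaifman graph is then a star. This settles $r=2$.

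Let $r\geq3$ and $R=\{a^1,\ldots,a^t\}$, and write $*$ for the value $2q\leq d-1$. Besides the boundary variables $x_1,\ldots,x_r$ we use variables $u_0,w_1,u_1,\ldots,w_t,u_t$. Enforce the binary relations $u_0=x_1<q$ and $u_t=q+x_r$, and for each $j\in[t]$ the following ones:
\begin{itemize}
\item $w_j=u_{j-1}$, or $(u_{j-1},w_j)=(a^j_1,*)$;
\item $w_j=*$ implies $x_i=a^j_i$, for each $2\leq i\leq r-1$;
\item $u_j=w_j\neq*$, or $(w_j,u_j)=(*,q+a^j_r)$.
\end{itemize}
In a solution the value $x_1<q$ is copied along the sequence until the first $j$ with $w_j=*$. Such a $j$ exists because $u_t\geq q$. Then $x_i=a^j_i$ for all $i<r$, and $u_j=q+a^j_r$. This value is at least $q$ and differs from $*$, so it is copied to the end. Hence $x=a^j$. Conversely, $x=a^j$ extends to a solution in which $*$ is used exactly at~$w_j$.

After deleting the $r-2$ variables $x_2,\ldots,x_{r-1}$, the graph of these binary relations is a path. It therefore has treewidth at most $r-1$. Each variable $\beta$ adds one leaf bag of size $3\leq r$. For selectors take $V=\rg q^s\setminus\{0\}$ and $F_X=X\cup\{0\}$.
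\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\geq r$ and $d\geq2$, and consider all instances of domain size $d$ with a $(k,r)$-protrusion decomposition.
\begin{enumerate}[(i)]
\item If all have replacements with at most $n$ variables, then $n=\Omega(k\log d)$.
\item If all have $d$-bounded replacements of size at most $S$, then $S=\Omega(kH/\log(kd))$.
\item If all have replacements with at most $n$ variables, at most $m$ constraints, and entries of absolute value at most $d^L$, where $L\geq1$, then $nm\min\{L,n\}=\Omega(kH/\log d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For bounded $d$ it suffices to take an instance with $|Y_0|=k$. Let $d$ be large. We use $\ell=\lfloor k/r\rfloor$ subsystems on disjoint tuples of boundary variables, which together form~$Y_0$.

For (i) we apply the midpoint argument of Lubin, Vielma, and Zadik~\cite{LVZ}. Let $Z$ contain the elements of $\rg q$ whose ternary digits are all $0$ or~$1$. Then $|Z|=d^{\Omega(1)}$, and the midpoint of two distinct elements of $Z$ is never in~$Z$. By Lemma~\ref{lem:realize}, give each subsystem the relation $Z\times\{0\}^{s-1}$. For each of the $|Z|^\ell$ feasible assignments to $Y_0$, choose a solution of the replacement. If two of these agreed modulo~$2$, their midpoint would be an integer solution with an infeasible restriction to~$Y_0$. Thus $2^n\geq|Z|^\ell$.

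For (ii) and (iii), choose a set $X\subseteq V$ independently for each subsystem. This gives $2^{\ell|V|}=2^{\Omega(kH)}$ different relations on $Y_0$, which need different replacements. Number the variables so that $Y_0$ comes first. A $d$-bounded system of size at most $S$ has at most $S$ rows and columns, so there are $2^{\Oh(S\log(Sd))}$ such systems. Either $S>kH$ or $\log(Sd)=\Oh(\log(kd))$, and (ii) follows.

In (iii) there are $2^{\Oh(nL\log d)}$ choices for each constraint. Also, a constraint matters only through the subset of $\rg d^n$ that it defines. Halfspaces in $\R^n$ have VC-dimension $n+1$, so by the Sauer--Shelah lemma there are at most $(d^n+1)^{n+1}$ such subsets. Hence the replacements express at most $2^{\Oh(nm\min\{L,n\}\log d)}$ relations.
\end{proof}

The size of a replacement is at least its number of variables. Parts (i) and (ii) therefore show that Theorem~\ref{thm:main}(a) is optimal for all $k\geq r$ and $d\geq2$. Parts (i) and (iii) show that, for fixed $k$, the conditions in Theorem~\ref{thm:main}(c) are necessary up to constant factors.

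A kernelization need not preserve the feasible assignments to $Y_0$. We now show that this freedom does not improve the exponent of~$d$. For a decomposed instance, let $\sigma$ be the sum of $k$, $\log d$, and the number of bits in the shared part.

\begin{theorem}\label{thm:compression}
Let $c,\varepsilon>0$. Unless \containment, instances of domain size $d$ with a given $(k,r)$-protrusion decomposition have no compression to $\Oh(\sigma^cH^{1-\varepsilon})$ bits, even in time polynomial in the input size and~$d$. In particular, no such algorithm outputs an equivalent instance made of the shared part and a $d$-bounded system with $\Oh(\sigma^cH^{1/2-\varepsilon})$ constraints.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1/2$. Take $t=n^\gamma$ instances of \textsc{sat}, padded to length $n$, where the integer $\gamma$ is fixed below. Choose $d=t^{\Oh(1)}$ with $H=\Oh(t)$ such that the selector set has $|V|\geq t$. Let $\omega\colon V\to\{0,1\}^n$ map $V$ onto the given instances.

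\emph{Construction.} For $p\in[n]$ and $b\in\{0,1\}$ create a subsystem on new boundary variables $x^{p,b}$, with relation $F_X$ for $X=\{v\in V:\omega(v)_p=b\}$. The set $Y_0$ contains these boundary variables, a tuple $x\in\rg d^s$, and binary variables $y_1,\ldots,y_n$. The shared part requires that $x\in V$, that $y_p=b$ implies $x^{p,b}=x$, and that $y$ encodes a satisfiable formula. The first and last conditions are checked by circuits, which read the bits of $x$, the string $y$, and a guessed satisfying assignment. Each gate is modeled by a binary variable in $Y_0$ and $\Oh(1)$ constraints.

\emph{Correctness.} In a solution we have $x^{p,y_p}=x\in V$, and hence $\omega(x)_p=y_p$, for every~$p$. So $y=\omega(x)$ is a satisfiable input. Conversely, if $\omega(v)$ is satisfiable, put $x=v$ and $y=\omega(v)$, and let $x^{p,y_p}=v$ and $x^{p,1-y_p}=0$. This extends to a solution.

\emph{Size.} We have $\sigma\leq(n+\log d)^{c'}$ for a constant $c'$ that does not depend on~$\gamma$. The compression would output $\Oh(n^{cc'}t^{1-\varepsilon})$ bits, which is $\Oh(t)$ for $\gamma\geq cc'/\varepsilon$. Proposition~\ref{prop:or} gives the first statement. The second follows because a $d$-bounded system with $N$ constraints takes $\Oh(N^2\log d)$ bits.
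\end{proof}

\section{Totally unimodular subproblems}\label{sec:tu}

In this section and the next, let
\[
\alpha_s=\frac{s-1}{s+1}\quad(s\geq1),\qquad H=d^{r\alpha_r}=d^{r(r-1)/(r+1)}.
\]
Fixing the boundary variables of a TU subsystem to integers leaves a TU system with an integral right-hand side. That system has an integer solution whenever it has a fractional one. As observed in~\cite{JK}, the boundary relation $R$ can therefore be computed by linear programming, and it consists of all integer points of $\conv(R)$.

The polytope $\conv(R)$ has $\Oh(H)$ vertices~\cite{Andrews}. Listing them would take $\Oh(H)$ words, which is too much by a factor $\log d$. We instead group the vertices into small polytopes, of which there are few up to affine equivalence.

\subsection{Covering the vertices of a lattice polytope}

A \emph{lattice polytope} has integer vertices. For a lattice polytope $P$ of dimension $s\geq1$, let $\nu(P)$ be $s!$ times its volume relative to the integer lattice in its affine hull. This is a positive integer. Two lattice polytopes are \emph{equivalent} if an affine isomorphism of these lattices maps one to the other.

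\begin{proposition}[B\'ar\'any and Vershik~\cite{BV}]\label{prop:bv}
For fixed $s\geq2$ and all $v\geq1$, the $s$-dimensional lattice polytopes with $\nu(P)\leq v$ form $2^{\Oh(v^{\alpha_s})}$ equivalence classes.
\end{proposition}

Let $K\subseteq\R^s$ be a convex body and let $\varphi$ be a nonconstant affine function with minimum $0$ on~$K$. For $w>0$, the set $K(\varphi,w)=\{x\in K:\varphi(x)\leq w\}$ is a \emph{cap}. Shrinking toward a zero of $\varphi$ in $K$ shows that
\begin{equation}\label{eq:expand}
\vol K(\varphi,\lambda w)\leq\lambda^s\vol K(\varphi,w)\qquad\text{for }\lambda\geq1.
\end{equation}

\begin{proposition}[economic cap covering~\cite{BL88,Barany89}, see also~\cite{Survey}]\label{prop:caps}
For $s\geq2$ there is a constant $c_s\geq1$ with the following property. For every convex body $K\subseteq\R^s$ and $0<u\leq\vol K$ there are at most $c_s(\vol K/u)^{\alpha_s}$ caps of volume at most $c_su$ such that every cap of volume at most $u$ is contained in one of them.
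\end{proposition}

This follows from the usual formulation, which reads as follows for $\vol K=1$. The union $U$ of all caps of volume at most $u$ has volume $\Oh(u^{2/(s+1)})$. If $u$ is below a constant depending on $s$, then $U$ is covered by $\Oh(\vol U/u)$ caps of volume $\Oh(u)$. For larger $u$ we use $K$ itself. To obtain containment, let $C$ be a cap of volume at most $u$, and let its centroid $z$ lie in the covering cap $K(\varphi,w)$. For $x\in C$ the point $z-(x-z)/s$ lies in $C$, by the standard property of centroids. Hence $\varphi(x)\leq(s+1)\varphi(z)$ and $C\subseteq K(\varphi,(s+1)w)$. By~\eqref{eq:expand}, these widened caps still have volume~$\Oh(u)$.

For an integer $B\geq1$, call a lattice polytope $Q$ \emph{$B$-small} if it is a point, or if it has dimension $s\geq2$ and $\nu(Q)^{\alpha_s}\leq B$. The first claim in the next proof adapts the cap-covering argument for counting facets, cf.~\cite{Survey}.

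\begin{lemma}\label{lem:cover}
Let $P\subseteq[0,d-1]^r$ be a lattice polytope of dimension $s\geq1$. In time $d^{\Oh(1)}$ one can compute $\Oh(1+\nu(P)^{\alpha_s}/B)$ polytopes, each $B$-small and contained in $P$, such that every vertex of $P$ is a vertex of one of them.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=1$ take the two endpoints. Let $s\geq2$, identify the lattice in the affine hull of $P$ with $\Z^s$, and scale $\vol$ so that $\vol P=\nu(P)$. For a facet $F$, let $\varphi_F$ be an affine function that vanishes on $F$ and is positive on $P\setminus F$. Put $C_F(w)=P(\varphi_F,w)$.

\begin{claim}\label{cl:facets}
$\sum_F\nu(F)^{\alpha_{s-1}}=\Oh(\nu(P)^{\alpha_s})$, where $F$ ranges over the facets of $P$.
\end{claim}
\begin{proof}
A pyramid over $F$ whose apex is a vertex of $P$ outside $F$ has volume at least $\nu(F)$. In particular $\nu(F)\leq\nu(P)$. For $1\leq A\leq\nu(P)$, apply Proposition~\ref{prop:caps} with $u=A/(2c_s)$. Each facet $F$ lies in a cap of volume $u$, and hence in a covering cap of volume at most $A/2$. If $\nu(F)\geq A$, this covering cap contains no vertex outside $F$, so it contains no other facet. Thus $\Oh((\nu(P)/A)^{\alpha_s})$ facets satisfy $\nu(F)\geq A$. Summing over $A=2^j$ bounds the sum by $\Oh(\nu(P)^{\alpha_s}\sum_{j\geq0}2^{j(\alpha_{s-1}-\alpha_s)})$, and the series converges.
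\end{proof}

Let $v=B^{1/\alpha_s}$. If $\nu(P)\leq v$, output $P$. Otherwise, for each facet $F$, start with $w=\max_P\varphi_F$ and halve $w$ until $\vol C_F(w)\leq v$. By~\eqref{eq:expand}, the resulting cap $D_F$ has volume greater than $2^{-s}v$. Go through the facets in any order, and \emph{select} a facet unless it lies in $D_F$ for a previously selected~$F$.

\begin{claim}\label{cl:greedy}
The number of selected facets is $\Oh(\nu(P)^{\alpha_s}/B)$.
\end{claim}
\begin{proof}
Put $\lambda=1+sc_s$ and apply Proposition~\ref{prop:caps} with $u=v/(3\lambda)^s$. This gives $\Oh(\nu(P)^{\alpha_s}/B)$ covering caps. For a facet $F$ choose $w$ with $\vol C_F(w)=u$, and choose a covering cap $K_F\supseteq C_F(w)$. We show that $K_F\subseteq D_F$.

Measure sections parallel to $F$ so that volume is their integral with respect to $\varphi_F$. Some section of $C_F(w)$ has measure at least $u/w$. If $x\in K_F$ and $\varphi_F(x)>w$, then the pyramid over this section with apex $x$ lies in~$K_F$. Hence $(\varphi_F(x)-w)u/(sw)\leq c_su$, that is, $\varphi_F(x)\leq\lambda w$. So $K_F\subseteq C_F(\lambda w)$. By~\eqref{eq:expand} the latter cap has volume at most $3^{-s}v<\vol D_F$, and it is therefore contained in the parallel cap~$D_F$.

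If $F$ is selected and a later facet $F'$ has $K_{F'}=K_F$, then $F'\subseteq D_F$ and $F'$ is not selected. Thus the selected facets have distinct covering caps.
\end{proof}

For each selected $F$ let $Q_F\supseteq F$ be the convex hull of the vertices of $P$ in~$D_F$. Every vertex of $P$ lies in a facet, so it is a vertex of some~$Q_F$. If $Q_F$ has dimension $s$, then it is $B$-small and we output it. Otherwise $Q_F=F$, and we apply induction to $F$, which yields $\Oh(1+\nu(F)^{\alpha_{s-1}}/B)$ polytopes. Claims~\ref{cl:facets} and~\ref{cl:greedy} bound the total number.

The recursion has depth at most $r$, and each facet needs $\Oh(\log d)$ halvings. Convex hulls, lattice bases, and volumes are computable in polynomial time in fixed dimension.
\end{proof}

\subsection{Replacing TU subsystems}

\begin{lemma}\label{lem:convex}
Every $R\subseteq\rg d^r$ with $R=\conv(R)\cap\Z^r$ has an $\Oh(H/\log d)$-word description, computable from $R$ in time $d^{\Oh(1)}$.
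\end{lemma}

\begin{proof}
The case $|R|\leq1$ is trivial. Let $P=\conv(R)$ have dimension $s\geq1$. Some projection to $s$ coordinates is injective on the affine hull of $P$, and maps its lattice into~$\Z^s$. Hence $\nu(P)\leq s!\,d^s$ and $\nu(P)^{\alpha_s}=\Oh(H)$. Lemma~\ref{lem:cover} gives $\Oh(1+H/B)$ polytopes, which we call \emph{pieces}; we fix $B$ below.

\emph{Shapes.} In each piece $Q$ choose vertices $p_0,\ldots,p_h$ that form an affine basis of its affine hull. Let $q=\nu(\conv(p_0,\ldots,p_h))$, or $q=1$ if $Q$ is a point. By Cramer's rule, each vertex $z$ of $Q$ satisfies
\begin{equation}\label{eq:bary}
qz=\sum_j\lambda_jp_j
\end{equation}
for unique integers $\lambda_j$ with sum $q$. If $h\geq2$, then $q$ and all $|\lambda_j|$ are at most $\nu(Q)\leq B^3$, because $\alpha_h\geq1/3$. Pad the $p_j$ and $\lambda_j$ with zeros up to index~$r$. The \emph{shape} of $Q$ is the set of tuples $(q,\lambda_0,\ldots,\lambda_r)$ that arise from its vertices.

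In particular, $Q$ has $(2B)^{\Oh(1)}$ vertices. Its shape is determined by its equivalence class and the choice of the~$p_j$. By Proposition~\ref{prop:bv}, all distinct shapes together contain at most $2^{cB}$ tuples, counted with multiplicity, for a constant~$c$. Choose $B=\max\{1,\lfloor(\log d)/(2c)\rfloor\}$, so that this quantity is $\Oh(\sqrt d)$.

\emph{Tables.} Number the shapes that occur. The first table has one item per piece, holding the index of its shape and the points $p_0,\ldots,p_r$. The second has one item for each tuple of each shape, holding the index of the shape and the tuple. Every item takes $\Oh(1)$ words. Since $H\geq d^{2/3}$, the total is $\Oh(H/\log d+\sqrt d)=\Oh(H/\log d)$.

\emph{System.} Say that $z\in\rg d^r$ is \emph{certified} if there are two items, one from each table, that have the same shape index and satisfy~\eqref{eq:bary}. The certified points are exactly the vertices of the pieces. They lie in $P$ and include all vertices of~$P$. The system asks for certified points $z_0,\ldots,z_r$ and integers $0\leq\mu_i\leq r!\,d^r$ with
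\[
\sum_i\mu_i\geq1\qquad\text{and}\qquad\sum_i\mu_iz_i=\Bigl(\sum_i\mu_i\Bigr)x .
\]
This takes $\Oh(1)$ lookups and, by Lemma~\ref{lem:arith}, size $\Oh(\log d)$. Every solution has $x\in P\cap\Z^r=R$. Conversely, by Carath\'eodory's theorem each $x\in R$ lies in a simplex spanned by vertices of~$P$. By Cramer's rule its barycentric coordinates have a common denominator of at most $r!\,d^r$, and their numerators serve as the~$\mu_i$.
\end{proof}

\begin{theorem}\label{thm:tu}
All three parts of Theorem~\ref{thm:main} hold for $(k,r)$-TU decompositions with $H=d^{r(r-1)/(r+1)}$.
\end{theorem}

\begin{proof}
Compute the boundary relations by linear programming, and pad them to arity $r$ with zero coordinates. Then follow the proof of Theorem~\ref{thm:main}, using Lemma~\ref{lem:convex} in place of Lemma~\ref{lem:describe}.
\end{proof}

\section{Limitations for replacing TU subsystems}\label{sec:tulower}

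It is known that $\rg d^r$ contains $\Omega(H)$ points in convex position~\cite{BL98}. We need such a set with a fast membership test. We find one in a thin spherical shell, in the spirit of Elkin's construction of progression-free sets~\cite{Elkin}.

\begin{lemma}\label{lem:shell}
TU subsystems with $r$ boundary variables have selectors of order $H$. The set $V$ can be chosen such that $v\cdot v'<v\cdot v$ for all distinct $v,v'\in V$.
\end{lemma}

\begin{proof}
Let $\lambda=\lfloor\eta d^{1/(r+1)}\rfloor\geq1$ for a small constant $\eta>0$ and large~$d$. Call $v\in\rg d^r$ \emph{good} if $|v\cdot w|>\lambda^2$ for all $w\in\Z^r$ with $0<\|w\|_\infty\leq\lambda$. Fix $w$ with $\|w\|_\infty=j$, and vary a coordinate $i$ of $v$ with $|w_i|=j$. This shows that $w$ excludes at most a fraction $(2\lambda^2/j+1)/d\leq3\lambda^2/(jd)$ of all points. There are $\Oh(j^{r-1})$ such vectors~$w$. As $r\geq2$, the total excluded fraction is $\Oh(\lambda^{r+1}/d)$, which is at most $1/2$ for small~$\eta$.

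Group the good points by the value of $\lfloor\|v\|_2^2/\lambda^2\rfloor$, and let $V$ be a largest group. There are $\Oh(d^2/\lambda^2)$ groups, so $|V|=\Omega(d^{r-2}\lambda^2)=\Omega(H)$. The origin is not good. For distinct $v,v'\in V$ and $w=v'-v$ we have
\[
\|w\|_2^2+2\,v\cdot w=\|v'\|_2^2-\|v\|_2^2<\lambda^2 .
\]
If $v\cdot w\geq0$, then $\|w\|_\infty<\lambda$ and $|v\cdot w|<\lambda^2$, although $v$ is good. Hence $v\cdot v'<v\cdot v$.

A point $v$ is good exactly if, for each $i\in[r]$, the conditions $w_i\geq1$, $\|w\|_\infty\leq\lambda$, and $|v\cdot w|\leq\lambda^2$ have no integer solution. Integer programming in fixed dimension takes polynomial time~\cite{Lenstra}. So membership in $V$ is decided by a circuit of size $(\log d)^{\Oh(1)}$, which we can construct.

Given $X\subseteq V$, use one non-boundary variable $u$, fixed to zero, and the constraints $v\cdot x+u\leq v\cdot v-1$ for $v\in V\setminus X$. The column of $u$ is TU. The constraint for $v$ is violated by $v$, and is satisfied by the origin and all other points of~$V$.
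\end{proof}

\begin{theorem}\label{thm:tulower}
Theorem~\ref{thm:lower}(ii), Theorem~\ref{thm:lower}(iii), and Theorem~\ref{thm:compression} hold for $(k,r)$-TU decompositions with $H=d^{r(r-1)/(r+1)}$. Moreover, for $k\geq r$ and $d\geq4$, some such instances have only $d$-bounded replacements of size $\Omega(k\log d/\log\log d)$.
\end{theorem}

\begin{proof}
The proofs of the three cited statements use only selectors, so Lemma~\ref{lem:shell} applies. For the last statement we use the argument of Hayes and Larman~\cite{HL}, and may assume that $d$ is large. Take $\ell=\lfloor k/r\rfloor$ subsystems with disjoint boundaries. Each consists of inequalities defining $\conv(V)$, with a variable $u$ added as above. Since $\conv(V)^\ell$ has $|V|^\ell$ vertices, the convex hull of the solutions of any replacement has at least that many.

In a $d$-bounded system, the slack of a constraint with $j$ nonzero coefficients has $\Oh(\log(jd))$ possible bit lengths, where zero has length zero. If two distinct solutions $z,z'$ have slacks of equal bit length in every constraint, then $2z-z'$ is a solution, and $z$ is not a vertex. A replacement of size $S$ therefore satisfies $|V|^\ell\leq(c\log d)^S$ for a constant~$c$.
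\end{proof}

Jansen and Kratsch show that one variable of large domain obstructs kernelization for protrusions~\cite[Theorem~5]{JK}, and explain why their argument has no TU analogue. Two such variables are enough.

\begin{theorem}\label{thm:two}
Unless \containment, instances of \textsc{ilpf} with a given $(k,3)$-TU decomposition have no compression to $\sigma^{\Oh(1)}$ bits, even if two variables have domain $\rg d$ and all others are binary.
\end{theorem}

\begin{proof}
Take $t=n^\gamma$ instances of \textsc{sat} of length $n$. Use Lemma~\ref{lem:shell} with $r=2$ and $d=\Oh(t^{3/2})$ such that $|V|\geq t$, and let $\omega$ map $V$ onto the instances. The two large variables are $x=(x_1,x_2)$. Each is tied to its binary digits by one equation. As in Theorem~\ref{thm:compression}, circuits over binary variables check that $x\in V$ and that $y\in\{0,1\}^n$ encodes a satisfiable formula.

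For each $p\in[n]$ add a subsystem with boundary $x_1,x_2,y_p$ and one further variable $u_p$, fixed to zero. For each $v\in V$ it contains the constraint
\[
v\cdot x+u_p\leq v\cdot v-1+
\begin{cases}y_p&\text{if }\omega(v)_p=1,\\ 1-y_p&\text{if }\omega(v)_p=0.\end{cases}
\]
For $x\in V$ the constraints with $v\neq x$ always hold, and the one with $v=x$ holds exactly when $y_p=\omega(x)_p$. So the ILP is feasible if and only if some input is satisfiable. Again $\sigma\leq(n+\log d)^{c'}$ with $c'$ independent of $\gamma$, and Proposition~\ref{prop:or} applies for large~$\gamma$.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

For protrusion decompositions we have determined the optimal size and the optimal number of variables of a $d$-bounded replacement, up to constant factors, for all $k$ and~$d$. For both kinds of subsystems, the dependence of the number of constraints on $d$ is optimal as well. Two gaps remain.

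First, we do not know the optimal number of constraints as a function of $k$ and $d$ jointly. For protrusions, with $H$ as in Section~\ref{sec:tw}, it lies between
\[
\Omega\Bigl(k\log d+\sqrt{kH/\log d}\Bigr)
\quad\text{and}\quad
\Oh\Bigl(k\min\Bigl\{\sqrt{H/\log d},\ \log d+H/\log(kd)\Bigr\}\Bigr).
\]
These bounds agree when $k$ is bounded and when $\log k\geq H/\log d$. In particular, the optimum is not always $k$ times the optimum for one protrusion. Whether it is so for $k\leq d^{\Oh(1)}$ is open. By Theorem~\ref{thm:lower}(ii), an improvement in that range would need constraints with $\omega(\sqrt{H/\log d})$ nonzero coefficients on average.

Second, for TU decompositions our size bound is optimal when $\log k=\Oh(H/\log d)$. For larger $k$, Theorem~\ref{thm:tulower} leaves a gap of a factor $\Oh(\log\log d)$.

\begin{thebibliography}{99}\small
\bibitem{Andrews} G.~E. Andrews. A lower bound for the volume of strictly convex bodies with many boundary lattice points. \emph{Trans. Amer. Math. Soc.} 106, 1963.
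\bibitem{Barany89} I.~B\'ar\'any. Intrinsic volumes and $f$-vectors of random polytopes. \emph{Math. Ann.} 285, 1989.
\bibitem{Survey} I.~B\'ar\'any. Random points and lattice points in convex bodies. \emph{Bull. Amer. Math. Soc.} 45, 2008.
\bibitem{BL88} I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35, 1988.
\bibitem{BL98} I.~B\'ar\'any and D.~G. Larman. The convex hull of the integer points in a large ball. \emph{Math. Ann.} 312, 1998.
\bibitem{BV} I.~B\'ar\'any and A.~M. Vershik. On the number of convex lattice polytopes. \emph{Geom. Funct. Anal.} 2, 1992.
\bibitem{BCGT} E.~Ben-Sasson, A.~Chiesa, D.~Genkin, and E.~Tromer. Fast reductions from RAMs to delegatable succinct constraint satisfaction problems. In \emph{ITCS}, 2013.
\bibitem{BPP} J.~Boyar, R.~Peralta, and D.~Pochuev. On the multiplicative complexity of Boolean functions over the basis $(\wedge,\oplus,1)$. \emph{Theoret. Comput. Sci.} 235, 2000.
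\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61, 2014.
\bibitem{Elkin} M.~Elkin. An improved construction of progression-free sets. \emph{Israel J. Math.} 184, 2011.
\bibitem{EKMR} M.~Etscheid, S.~Kratsch, M.~Mnich, and H.~R\"oglin. Polynomial kernels for weighted problems. \emph{J. Comput. Syst. Sci.} 84, 2017.
\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. Syst. Sci.} 77, 2011.
\bibitem{GG} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.} 22, 1981.
\bibitem{HL} A.~C. Hayes and D.~G. Larman. The vertices of the knapsack polytope. \emph{Discrete Appl. Math.} 6, 1983.
\bibitem{Jacobson} G.~Jacobson. Space-efficient static trees and graphs. In \emph{FOCS}, 1989.
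\bibitem{JK} B.~M.~P. Jansen and S.~Kratsch. A structural approach to kernels for ILPs: Treewidth and total unimodularity. In \emph{ESA}, 2015. Numbering refers to arXiv:1506.07729.
\bibitem{JKW} K.~Jansen, K.~Kahler, and C.~Wambsganz. Equivalent instances for scheduling and packing problems. arXiv:2512.10635, 2025.
\bibitem{Kratsch} S.~Kratsch. On polynomial kernels for sparse integer linear programs. In \emph{STACS}, 2013.
\bibitem{Lenstra} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{LVZ} M.~Lubin, J.~P. Vielma, and I.~Zadik. Mixed-integer convex representability. \emph{Math. Oper. Res.} 47, 2022.
\bibitem{Lupanov} O.~B. Lupanov. A method of circuit synthesis. \emph{Izv. VUZ Radiofiz.} 1, 1958.
\bibitem{PS} M.~S. Paterson and L.~J. Stockmeyer. On the number of nonscalar multiplications necessary to evaluate polynomials. \emph{SIAM J. Comput.} 2, 1973.
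\bibitem{Rothvoss} T.~Rothvo{\ss}. Some 0/1 polytopes need exponential size extended formulations. \emph{Math. Program.} 142, 2013.
\bibitem{Thompson} C.~D. Thompson. Generalized connection networks for parallel processor intercommunication. \emph{IEEE Trans. Comput.} C-27, 1978.
\bibitem{VN} J.~P. Vielma and G.~L. Nemhauser. Modeling disjunctive constraints with a logarithmic number of binary variables and constraints. \emph{Math. Program.} 128, 2011.
\bibitem{Wlodarczyk} M.~W{\l}odarczyk. Designing compact ILPs via fast witness verification. In \emph{IPEC}, 2025. arXiv:2509.25445.
\end{thebibliography}

\end{document}
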